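\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\title{Chromatic statistics for Fu{\ss}--Catalan complexes\\
by the cycle lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bacher and Krattenthaler found product formulae for the number of
triangulations, and more generally of Fu{\ss}--Catalan complexes, having
a prescribed number of vertices of each colour. We give a short bijective
proof of the most general of these formulae, in which colours may be
identified. A complex is encoded by binary words, one for each class of
colours, and each factor of the product counts the choices for one word.
The only tool is the classical cycle lemma.
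\end{abstract}

\section{Introduction}

\subsection{Chromatic refinements of Fu{\ss}--Catalan numbers}

The Catalan number $\frac1n\binom{2n}{n-1}$ counts the triangulations of
a convex $(n+2)$-gon. Bacher and Krattenthaler \cite{BK} interpreted the
Fu{\ss}--Catalan number $\frac1n\binom{dn}{n-1}$ in the same spirit, as
the number of certain rooted triangulations of a $d$-ball, which they
named \emph{Fu{\ss}--Catalan complexes}. Such a complex has an
essentially unique proper vertex colouring with $d+1$ colours. They
proved that the number of complexes with a given colour distribution is
a product \cite[Theorem~2.1]{BK}, and that this remains true when some
of the colours are identified \cite[Theorem~2.2]{BK}. The second theorem
contains all the other theorems of their paper. It is the one we prove
here (see Theorem~\ref{main}).

\subsection{Earlier proofs, and plan of this note}

The proof in \cite{BK} applies the Lagrange--Good inversion formula to a
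system of $d+1$ equations, evaluates a Jacobian determinant, and reduces
the resulting sum to a product. The colours are then merged by an
induction resting on two identities of Rothe.

There are other routes to the case in which no colours are identified.
In the language of coloured trees, Einolf, Muth and Wilkinson \cite{EMW}
obtain it from a more elaborate formula for forests. It also follows
from the enumeration of injective embedded trees by Bernardi and Morales
\cite[Section~3]{BM}, on evaluating a sum over Cayley trees. Finally,
properly edge-coloured trees encode factorisations of a long cycle into
involutions (see Marsh and Schroll \cite{MS}), so that it can be deduced
from the cactus formula of Goulden and Jackson \cite{GJ}. Each of these
routes passes through a more general enumeration theorem, and after each
of them the colours still have to be merged.

The proof below treats the general case at once, and it needs no
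generating function, determinant or summation identity. It adapts the
familiar method of coding a tree by its {\L}ukasiewicz word and applying
the cycle lemma of Dvoretzky and Motzkin \cite{DM} (cf.\ Raney
\cite{Ra}). Codes with one sequence for each type of vertex are known as
well; Chaumont and Liu \cite{CL} count them by a multivariate cycle
lemma, which involves a determinant. The step that I have not found in
the literature is to record each gluing of two simplices by \emph{two}
letters, one for each simplex. This keeps all the words in step, and the
ordinary cycle lemma is then enough.

We first describe the outcome for triangulations.
Section~\ref{sec:def} contains the definitions and the general theorem.
The code is given in Section~\ref{sec:code}, and a change of root
completes the proof in Section~\ref{sec:proof}.

\subsection{The case of triangulations}

For integers $0\le m<N$, let
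\begin{equation}\label{K}
K(N,m)=\frac{N}{N-m}\binom{N-m}{m}.
\end{equation}
This is the number of ways to place $m$ disjoint dominoes on a circle of
$N$ labelled squares. The result of \cite{BK} for $3$-coloured
triangulations can be rewritten as follows.

\begin{thm}[{\cite[Theorem~1.1]{BK}}]\label{tri}
Let $\alpha,\beta,\gamma$ be positive integers with sum $n+2$. Give the
colours {\tt b} and {\tt c} to the two ends of one side of a convex
$(n+2)$-gon. Then exactly
\[
\frac{n-2(\alpha-1)}{n}\cdot\frac1n\cdot
K(n,\alpha-1)\,K(n,\beta-1)\,K(n,\gamma-1)
\]
of its triangulations have, in the induced proper $3$-colouring,
$\alpha$, $\beta$ and $\gamma$ vertices of the colours {\tt a}, {\tt b}
and {\tt c}, respectively.
\end{thm}

For instance, $\frac24\cdot\frac14\cdot4^3=8$ of the $14$ triangulations
of a hexagon use each colour twice. Our proof accounts for every factor.
There is one circle for each colour, and the dominoes are the diagonals.
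The factor $1/n$ comes from rotating the three circles together, and the
first factor from marking a side instead of a triangle.

\section{Coloured Fu{\ss}--Catalan complexes}\label{sec:def}

\subsection{Definitions}

Fix $d\ge2$. A \emph{Fu{\ss}--Catalan complex of index $n\ge1$}, or
\emph{complex} for short, is a simplicial complex which is homeomorphic
to a closed $d$-ball, has $n$ simplices of dimension $d$, and has all
its simplices of dimension at most $d-2$ on the boundary. We call the
$d$-simplices \emph{cells} and the $(d-1)$-simplices \emph{walls}.

A complex is \emph{coloured} if its vertices carry colours
$c_0,\dots,c_d$ in such a way that every cell has all $d+1$ colours. The
\emph{colour of a wall} is the colour missing from its vertices. A
complex is \emph{rooted} if a boundary wall is marked and the vertices
of this wall are totally ordered. Complexes are always counted up to
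isomorphisms that preserve such additional data.

To identify colours, we fix positive integers $\beta_0,\dots,\beta_k$
with sum $d+1$, and we cut the list $c_0,\dots,c_d$ into consecutive
\emph{classes} $0,\dots,k$ of sizes $\beta_0,\dots,\beta_k$. The class
of a vertex or wall is that of its colour. Thus each cell has $\beta_j$
vertices and $\beta_j$ walls of class $j$.

\subsection{Elementary properties}\label{sec:elem}

To \emph{stack} on a boundary wall means to add the cell spanned by this
wall and a new vertex. The result is again a complex, since it is a ball
and only this wall has left the boundary. It is well known
(cf.\ \cite{BD}) that, conversely, \emph{if the cells of a complex are
listed so that each cell but the first shares a wall with an earlier
one, then the list describes a sequence of stackings.}

We recall the reason. The interior of the complex consists of the open
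cells and the open interior walls, so it deformation retracts onto the
adjacency graph of the cells. This graph is therefore a tree. Let the
cell $\tau$ be adjacent to the earlier cell $\tau'$, and let $x$ be the
vertex of $\tau$ outside $\tau'$. As in any triangulated manifold, the
cells containing $x$ form a connected subgraph. The path from $\tau$ to
any earlier cell passes through $\tau'$, and so $x$ is new.

Consequently, a colouring of one cell extends uniquely to the complex,
each new vertex receiving the colour of the wall on which it is stacked.
Hence a coloured complex of index $n$ with $\gamma_j$ vertices of class
$j$ has
\begin{equation}\label{walls}
m_j=\gamma_j-\beta_j\ \text{ interior walls}\quad\text{and}\quad
\beta_jn-2m_j\ \text{ boundary walls}
\end{equation}
of class $j$, and $m_0+\dots+m_k=n-1$.

We colour a rooted complex by giving the colours $c_1,\dots,c_d$, in
this order, to the vertices of the marked wall. A rooted complex is then
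the same thing as a coloured complex with a marked boundary wall of
colour $c_0$.

\subsection{The product formula}

\begin{thm}[{\cite[Theorem~2.2]{BK}}]\label{main}
Let $n\ge1$, and let $\gamma_j\ge\beta_j$, $j=0,\dots,k$, be integers
with sum $n+d$. The number of rooted complexes of index $n$ having
$\gamma_j$ vertices of class $j$ for every $j$ is
\begin{equation}\label{formula}
n^{k-1}\,\frac{\gamma_0-\beta_0+1}{\beta_0n+\beta_0-\gamma_0}
\binom{\beta_0n+\beta_0-\gamma_0}{\gamma_0-\beta_0+1}
\prod_{j=1}^k\frac{\beta_j}{\beta_jn+\beta_j-\gamma_j}
\binom{\beta_jn+\beta_j-\gamma_j}{\gamma_j-\beta_j}.
\end{equation}
\end{thm}

The statement in \cite{BK} also allows $\gamma_j<\beta_j$ for some $j$,
as necessarily happens when $n=0$. There is nothing to prove in that
case: no cell can be present, and \eqref{formula} vanishes wherever it
is defined. By convention, a single wall counts as the one rooted
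complex of index $0$. At its distribution
$(\beta_0-1,\beta_1,\dots,\beta_k)$ the formula is indeterminate and is
read as $1$.

The choice $k=d$, $\beta_0=\dots=\beta_d=1$ gives
\cite[Theorem~2.1]{BK}, and for $d=2$ this is Theorem~\ref{tri}. The
choice $d=2$, $k=1$ gives \cite[Theorem~1.2]{BK}.

\section{Binary words and the cycle lemma}\label{sec:code}

A \emph{pointed complex} is a coloured complex with a marked cell. In
this section we count pointed complexes. Two classical facts enter at
the last step; they are stated and proved in
Proposition~\ref{classical} at the end of the section.

\begin{thm}\label{pointed}
Let $m_0,\dots,m_k$ be non-negative integers with sum $n-1$. The number
of pointed complexes of index $n$ having $m_j$ interior walls of class
$j$ for every $j$ is
\begin{equation}\label{P}
P=\frac1n\prod_{j=0}^kK(\beta_jn,m_j).
\end{equation}
\end{thm}

\begin{proof}
An \emph{array} consists of rows $0,\dots,k$, where row $j$ is a binary
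word of length $\beta_jn$ with $m_j$ ones, each of them followed
cyclically by a zero. We cut row $j$ into $n$ blocks of length
$\beta_j$; the $t$-th blocks of all the rows form \emph{column} $t$. An
array is \emph{good} if, for $t=1,\dots,n-1$, its first $t$ columns
contain at least $t$ ones. We construct a bijection from the complexes
in question to the good arrays.

\smallskip
\emph{Growing a complex.}
Start with the marked cell, all of whose walls are \emph{undecided}, and
with empty words $w_0,\dots,w_k$. As long as there are undecided walls,
select one by a fixed rule (oldest cell first, then smallest colour),
and decide it in one of two ways. If its class is $j$,
\begin{itemize}
\item either leave it on the boundary for good, and append $0$ to $w_j$;
\item or stack a cell on it, whose other $d$ walls are undecided, and
append $10$ to $w_j$.
\end{itemize}
By Section~\ref{sec:elem}, every terminating run produces a pointed
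complex, and every pointed complex is produced by exactly one run.

When $v$ cells are present, the words contain $v-1$ ones in total, and
\begin{equation}\label{inv}
(\text{length of }w_j)+(\text{number of undecided walls of class }j)
=\beta_jv\qquad\text{for all }j.
\end{equation}
Indeed, the right-hand side counts the pairs formed by a cell and one of
its walls of class $j$. An undecided wall occurs in one such pair, and a
decided wall occurs in as many pairs as it has contributed letters.

\smallskip
\emph{From complexes to arrays.}
Consider the run producing one of the complexes to be counted. At its
end $w_j$ has $m_j$ ones and, by \eqref{inv}, length $\beta_jn$. So the
words form an array. Just before the $t$-th one of the run is written,
say in $w_j$, we have $v=t$, and $w_j$ has length less than $\beta_jt$
by \eqref{inv}. This letter therefore lies in the first $t$ columns.
Hence the array is good.

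\smallskip
\emph{From arrays to complexes.}
Take a good array. All its $n-1$ ones lie in the first $n-1$ columns, so
each row ends in $0$ and factors uniquely into pieces $0$ and $10$. A
run yielding this array has no freedom: it must decide each wall of
class $j$ according to the next unused piece of row $j$. Let us run the
procedure in this way. We always have $v\le n$, as there are only $n-1$
ones. So, whenever a wall of class $j$ is selected, \eqref{inv} shows
that row $j$ is not yet exhausted. The run ends, because each step uses
a piece. At that moment, by \eqref{inv}, the words fill exactly the
first $v$ columns, and these columns thus contain only $v-1$ ones. As
the array is good, $v=n$. Hence exactly one run yields the given array.

\smallskip
\emph{Counting.}
The rows of an array are chosen independently, so there are
$\prod_jK(\beta_jn,m_j)$ arrays by Proposition~\ref{classical}(i). A
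cyclic shift of the columns turns an array into an array. By
Proposition~\ref{classical}(ii), applied to the numbers of ones in the
columns, exactly one of the $n$ shifts of each array is good. This gives
\eqref{P}.
\end{proof}

\begin{ex}
Let $d=k=2$. Stack on the walls of colours $c_0$ and $c_2$ of the marked
triangle, and then on the wall of colour $c_2$ of the second triangle.
The result is a hexagon triangulated as a fan, and its code is
\[
w_0=10\cdot0\cdot0,\qquad w_1=0\cdot0\cdot0\cdot0,\qquad w_2=10\cdot10.
\]
The four columns contain $2,0,1,0$ ones.
\end{ex}

The first part of the following proposition is due to Kaplansky
\cite{Ka}, and the second is the cycle lemma \cite{DM,Ra}.

\begin{prop}\label{classical}
{\em(i)} For $0\le m<N$, there are $K(N,m)$ binary words of length $N$
with $m$ ones, each of them followed cyclically by a zero.

\smallskip
{\em(ii)} Let $a_1,\dots,a_n$ be integers with sum $n-1$. There is
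exactly one $r\in\{1,\dots,n\}$ such that, for $t=1,\dots,n-1$, the
first $t$ terms of $a_{r+1},\dots,a_n,a_1,\dots,a_r$ have sum at least
$t$.
\end{prop}

\begin{proof}
(i) Written around a circle, such a word splits into $N-m$ pieces, of
which $m$ are $10$ and the others are $0$. A word with a marked piece is
specified by the position where this piece starts and by the sequence of
pieces read from there. So $N-m$ times the number of words equals
$N\binom{N-m}{m}$.

(ii) Put $h(t)=a_1+\dots+a_t-t$, so that $h(n)=-1$. The condition on $r$
says that $h(t)\ge h(r)$ for $r<t\le n$ and $h(t)-1\ge h(r)$ for
$1\le t<r$. In other words, $r$ is the first point of $\{1,\dots,n\}$ at
which $h$ is minimal.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $R$ be the required number, and put $m_j=\gamma_j-\beta_j$. We count
in two ways the coloured complexes with the given distribution in which
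both a cell and a boundary wall of class $0$ are marked. Symmetries play
no role, since a colour-preserving automorphism that fixes a cell or a
boundary wall is the identity.

If the cell is marked first, \eqref{walls} gives $P\,(\beta_0n-2m_0)$.
If the wall is marked first, it may have any of the $\beta_0$ colours of
class $0$. Each of them contributes $R$ complexes, as one sees by
exchanging it with $c_0$, and there are then $n$ choices for the cell.
Thus $\beta_0nR=P\,(\beta_0n-2m_0)$, and Theorem~\ref{pointed} yields
\begin{align*}
R&=\frac{\beta_0n-2m_0}{\beta_0n}\cdot\frac1n\prod_{j=0}^kK(\beta_jn,m_j)\\
&=n^{k-1}\,\frac{\beta_0n-2m_0}{\beta_0n-m_0}\binom{\beta_0n-m_0}{m_0}
\prod_{j=1}^k\frac{\beta_j}{\beta_jn-m_j}\binom{\beta_jn-m_j}{m_j}.
\end{align*}
Since
$(\beta_0n-2m_0)\binom{\beta_0n-m_0}{m_0}
=(m_0+1)\binom{\beta_0n-m_0}{m_0+1}$,
this is \eqref{formula}.\qed

\begin{rem}
For readers who prefer generating functions, here is an independent
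derivation. It uses only the one-variable Lagrange formula (see
\cite{Ge}): if $f=z\phi(f)$, then
$[z^n]H(f)=\frac1n[t^{n-1}]H'(t)\phi(t)^n$ for $n\ge1$.

Let $F_j$ count the coloured complexes, index $0$ included, with a
marked boundary wall of a fixed colour of class $j$. A cell has weight
$z$, and a vertex of class $i$ outside the marked wall has weight $x_i$.
Removing the cell at the marked wall gives $F_j=1+x_ju/F_j$, where
$u=z\prod_iF_i^{\beta_i}$. If $B(t)$ is the power series with $B(0)=1$
and $B=1+t/B$, it follows that
\[
F_j=B(x_ju)\qquad\text{and}\qquad u=z\prod_{i=0}^kB(x_iu)^{\beta_i}.
\]
The Lagrange formula for $B-1$ gives $[t^m]B^N=K(N,m)$. The Lagrange
formula for $u$ then shows that the coefficient $R$ of
$z^nx_0^{m_0+1}x_1^{m_1}\cdots x_k^{m_k}$ in $F_0$ is
\[
\frac1n\Bigl([t^{m_0}]B'B^{\beta_0n}\Bigr)\prod_{j=1}^kK(\beta_jn,m_j)
=\frac{(m_0+1)\,K(\beta_0n+1,m_0+1)}{n(\beta_0n+1)}
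\prod_{j=1}^kK(\beta_jn,m_j),
\]
which is again \eqref{formula}.
\end{rem}

\end{document}
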